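\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tc}{\mathfrak{t}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tH}{\tilde{H}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\textbf{Proof}: }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{Non-Adiabatic Phase, Spectral Gaps, and the Borel-Weil-Bott Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The adiabatic line bundles of a Hamiltonian in a compact simple Lie algebra
are known to be those of the Borel-Weil-Bott theorem. This paper determines
what becomes of them at finite driving frequency. For a cranked Hamiltonian
with arbitrary group, spectrum and axis, each simple root defines an explicit
closed interval of cranking rates. The line bundle of exact cyclic states of
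highest weight exists if and only if the rate avoids the intervals belonging
to the nonzero Dynkin labels. It is the Borel-Weil-Bott bundle below these
intervals and is trivial above them. The Chern classes of all covariant
bundles of cyclic states are also found. On the full flag manifold, the map
reducing the non-adiabatic phase to Berry's phase is a diffeomorphism up to
the first interval. In rank two or more it then fails to exist over a whole
range of rates. The main tool is a closed formula for the minimum of every
spectral gap over a sum of adjoint orbits or a product of conjugacy classes,
with any number of factors.
\end{abstract}

\section{Introduction}
Berry's phase \cite{berry} is the holonomy of a line bundle over the
parameter space of a quantum system \cite{simon}. Mostafazadeh \cite{m}
showed that, for Hamiltonians in a compact semisimple Lie algebra, the
Berry-Simon (BS) bundle of the highest weight is the bundle of the
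Borel-Weil-Bott (BWB) theorem. Its topological charges are therefore the
Dynkin labels of the representation. This result is adiabatic. For cranked
Hamiltonians he obtained the exact Aharonov-Anandan (AA) phase \cite{aa} by
pulling the BS bundle back along a self-map $F$ of the parameter space. This
map was asserted to be smooth generically. Neither its range of existence nor
the topology of the resulting bundle was determined.

The answer is known for $SU(2)$, where Mostafazadeh and Bohm \cite{mb} found
a single critical frequency; see also \cite{gp}. The closest result in higher
rank that I know of is due to Faure and Zhilinskii \cite{fz}. In a three-level
molecular model over $\mathbb{C}P^2$ they found trivial and nontrivial band
topologies separated by a whole interval of degeneracy. Crossings of Floquet
eigenvalues are studied in \cite{gt}, and the space of all periodic
Hamiltonians with nondegenerate Floquet spectrum is described in \cite{ck}.
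In the present paper the problem is solved for every compact simple group,
orbit, representation, cranking axis and rate, with exact thresholds. In
particular, the genericity assertion of \cite{m} fails in every rank greater
than one.

Section 2 formulates the problem. Section 3 contains the formula for the
spectral gaps. In section 4 it is used to classify the bundles of cyclic
states, including those of systems driven by a periodic sequence of pulses.
Section 5 gives the phase diagram of the cranked Hamiltonians and the
non-adiabatic form of the BWB theorem. Section 6 treats the topological
charges and some examples, and section 7 is the conclusion. An elementary
normalization argument is given in the appendix.

\section{Cranked Hamiltonians and the Bundles of Cyclic States}
Consider first a spin in a field which precesses at the rate $\omega$. In the
rotating frame its Hamiltonian is $b\,\vec{x}\cdot\vec{J}+\omega J_3$, with
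$\vec{x}\in S^2$. This is degenerate at some point of the sphere only if
$\omega=b$. The cyclic state of spin projection $k$ has Chern number $-2k$ for
$\omega<b$, and zero for $\omega>b$ \cite{mb}.

Now let $G$ be compact, simple and simply connected, of rank $l$, with maximal
torus $T$ and Weyl group $W$. Let $\g$ be the real space of its hermitian
generators, with an invariant inner product. Let $\tc$ be the Cartan
subalgebra, $\tc_+$ the closed dominant chamber, and
$\alpha_1,\dots,\alpha_l$ the simple roots. Roots are real linear functions on
$\tc$, and $\beta^\vee\in\tc$ is the coroot of $\beta$. Every $x\in\g$ is
conjugate to a unique $x^+\in\tc_+$. The numbers $\alpha_i(x^+)$ will be
called the \emph{gaps} of $x$. For $SU(N)$ they are the spacings of
consecutive eigenvalues. An element is \emph{regular} if none of its gaps
vanishes. I write $e(x):=\exp(2\pi\ii x)$.

The Hilbert space $V$ is an irreducible representation with highest weight
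$\Lambda$, Dynkin labels $k_i=\Lambda(\alpha_i^\vee)$, and weight spaces
$V_\mu$. The BS bundle of the weight $\mu$ is
$L_\mu=G\times_T\mathbb{C}_\mu$. Give $G/T$ the invariant complex structure
for which the orbit maps of highest weight lines are holomorphic. Then Berry's
connection is the Chern connection of $L_\mu$, and the holomorphic sections of
$L_\Lambda^*$ form the representation $V^*$ \cite{bott,m}.

Fix nonzero $a,n\in\tc_+$, with $e(n)$ central. The parameter space $M$ is the
adjoint orbit of $a$. It equals $G/T$ if $a$ is regular, and in all cases
$H^*(M,\mathbb{Z})$ is a subring of $H^*(G/T,\mathbb{Z})$. The cranked
Hamiltonian with initial value $x\in M$ and rate $\omega>0$ is
$x(t)=e^{\ii\omega tn}xe^{-\ii\omega tn}$. It has period $\tau=2\pi/\omega$.
Differentiation shows that its evolution operator is \cite{wang}
\begin{equation}
\mathcal{U}(t)=e^{\ii\omega tn}\,e^{-\ii t\tH(x)},\qquad \tH(x):=x+\omega n .
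\label{evol}
\end{equation}
The eigenvectors of $\tH(x)$ are thus exactly cyclic.

Let $G_n$ be the centralizer of $n$. A \emph{cyclic bundle} on $M$ is a
continuous family of orthogonal projectors $P(x)$ on $V$ which commutes with
$\tH$ and is covariant:
\begin{equation}
[P(x),\tH(x)]=0,\qquad P(gxg^{-1})=gP(x)g^{-1}\quad(g\in G_n).
\label{cyc}
\end{equation}
Eqs.~(\ref{evol}) and (\ref{cyc}) give
$\mathcal{U}(t)P(x)\mathcal{U}(t)^{-1}=P(x(t))$. Hence, for smooth $P$, the AA
phase is the holonomy of the connection $P\,d$ around the loop $x(t)$. The
problem is to find which cyclic bundles exist and what their topology is. The
first step is to decide which gaps of $\tH$ close somewhere on $M$.

\section{Spectral Gaps of Sums of Orbits and Products of Conjugacy Classes}
The possible spectra of a sum or product with prescribed factors form a
polytope. It is described by inequalities indexed by classical or quantum
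Schubert calculus \cite{kly,bs,aw,bel,tw}. For any given group and number of
factors, these reduce the minimum of a gap to a linear program. I shall derive
the minimum in closed form, without using them.

The following facts on roots and alcoves are standard \cite{bou,btd}. Let
$\theta=\sum_{i\geq1}r_i\alpha_i$ be the highest root. Put
$\alpha_0:=1-\theta$ and $r_0:=1$, so that
\begin{equation}
\sum_{i=0}^l r_i\alpha_i=1 .
\label{marks}
\end{equation}
The $r_i$ are called the marks. The hyperplanes on which some root has a fixed
integer value will be called \emph{mirrors}. They cut $\tc$ into alcoves, and
their reflections generate the affine Weyl group $\hat W$. Every $U\in G$ is
conjugate to $e(h(U))$ for a unique point $h(U)$ of the alcove
$\A=\{\alpha_0,\dots,\alpha_l\geq0\}$, and $h$ is continuous. The gaps of $U$
are
\[ \gamma_i(U):=\alpha_i(h(U)),\qquad i=0,\dots,l . \]

Let $\theta_i$ be the dominant root of the same length as $\alpha_i$, with
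$\theta_0=\theta$. Thus $\theta_i$ is the highest short root if $\alpha_i$ is
short, and $\theta_i=\theta$ otherwise. If there is only one root length, all
roots count as long. Put $\|x\|_i:=\theta_i(x^+)$. On $\tc$ this is the
maximum of all roots of that length. I need three further facts.
\begin{enumerate}
\item[(i)] On $\tc_+$ one has $\theta\leq2\theta_i$, and also
$\theta+\alpha_p\leq2\theta_i$ if $p\geq1$ and $r_p=1$. Short simple roots
have $r_i\geq2$. Hence $\theta\leq r_i\theta_i$ on $\tc_+$ for all $i$.
\item[(ii)] If there are short roots, they generate the root lattice. Except
in type $B_l$, $l\geq2$, they form an irreducible root system.
\item[(iii)] Let $r_p=1$, and let $v_p$ be the vertex of $\A$ opposite to the
wall $\alpha_p=0$. Then $v_p$ is a coweight, i.e., every root is an integer on
it. The linear parts of the $\alpha_j$, $j\neq p$, form a simple system whose
highest root is minus the linear part of $\alpha_p$. So for $y\in\A$ the
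largest value of a root on $y-v_p$ is $1-\alpha_p(y)$.
\end{enumerate}
Facts (i) and (ii) are read off from the tables of \cite{bou}. The elements
$e(-v_p)$ with $r_p=1$ are distinct and make up the centre of $G$. By (iii),
\begin{equation}
\gamma_0\big(e(-v_p)U\big)=\gamma_p(U).
\label{centre}
\end{equation}

For $h_1,\dots,h_m\in\A$, let $C_k$ be the conjugacy class of $e(h_k)$, and
define
\[
\delta_i:=\min_{U_k\in C_k}\gamma_i(U_1\cdots U_m),\qquad
\ell_i:=\alpha_i(h_1)-\sum_{k=2}^m\theta_i(h_k).
\]
A \emph{rearrangement} $\rho$ permutes the classes and multiplies them by
central elements whose product is $1$. It does not change the set
$C_1\cdots C_m$, so it does not change $\delta_i$. Let $\ell_i^\rho$ be
$\ell_i$ evaluated on the rearranged classes.

Put $\kappa(h):=\max\{\alpha_p(h):r_p=1\}$. By (\ref{centre}), this is the
maximum of $\gamma_0(ze(h))$ over central $z$, so it measures how close the
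class is to the centre. Call the classes \emph{normalized} if
\begin{equation}
\kappa(h_1)\leq\kappa(h_k)=\alpha_0(h_k)\qquad\mbox{for all }k\geq2 .
\label{normal}
\end{equation}
This can always be achieved by a rearrangement. One puts first a class
farthest from the centre, and shifts each of the others as close to the
identity as possible.

\begin{theorem}
{\rm(a)} For normalized classes, $\delta_i=\max\{0,\ell_i\}$ for
$i=0,\dots,l$.

{\rm(b)} Let $a_1,\dots,a_m\in\tc_+$, with $\theta(a_1)\geq\theta(a_k)$ for
all $k$. As the $x_k$ range over the adjoint orbits of the $a_k$,
\begin{equation}
\min\,\alpha_i\big((x_1+\dots+x_m)^+\big)=
\max\Big\{0,\ \alpha_i(a_1)-\sum_{k=2}^m\theta_i(a_k)\Big\},
\quad i=1,\dots,l .
\label{add}
\end{equation}
\end{theorem}

For $SU(2)$ this amounts to the spherical and Euclidean polygon inequalities
\cite{biswas}. For $SU(N)$ the lower bound in (\ref{add}) follows from Weyl's
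inequalities \cite{weyl}. The main point is the converse: a gap stays open
\emph{only} if a single factor dominates all the others together.

I begin with three lemmas. For fixed $i$, let $\alpha$ denote the root which
is the linear part of $\alpha_i$.

\begin{lemma}
$|\gamma_i(Ue(x))-\gamma_i(U)|\leq\|x\|_i$ for all $U\in G$ and $x\in\g$.
\end{lemma}
\pf At a regular element $ge(y)g^{-1}$, $y\in\A$, the derivative of $h$ along
right multiplication by $e(sx)$ is the orthogonal projection of $g^{-1}xg$
onto $\tc$. This projection lies in the convex hull of $Wx^+$ \cite{kos}, so
the absolute value of $\alpha$ on it is at most $\|x\|_i$. The singular
elements of $G$ have codimension three. Hence for almost every $U$ the path
$Ue(sx)$, $0\leq s\leq1$, is regular, and integration gives the bound. It
extends to all $U$ by continuity. \done

Let $W_i\subset\hat W$ be the finite group generated by the reflections in the
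walls $\alpha_j=0$, $j\neq i$. Put
$\phi_i(y):=\min_{w\in W_i}\alpha_i(wy)$.

\begin{lemma}
$\phi_i=\alpha_i$ on $\A$, and $\gamma_i(e(y))=\phi_i(y)$ whenever
$\phi_i(y)\geq0$. If a path $y(s)$ in $\tc$ starts in $\A$ and
$\gamma_i(e(y(s)))$ never vanishes, then
$\gamma_i(e(y(s)))\leq\alpha_i(y(s))$ along it.
\end{lemma}
\pf Both $\phi_i$ and $\gamma_i\circ e$ are $W_i$-invariant, so one may assume
$\alpha_j(y)\geq0$ for all $j\neq i$. For $w\in W_i$, the vector $y-wy$ is
then a nonnegative combination of the corresponding coroots, on which
$\alpha\leq0$. Thus $\phi_i(y)=\alpha_i(y)$. If this is nonnegative, then
$y\in\A$. This proves the first two claims. Along the path, $\phi_i$ starts
positive and cannot reach zero. So $\gamma_i\circ e=\phi_i\leq\alpha_i$ there.
\done

\begin{lemma}
$\delta_i\geq\ell_i^\rho$ for every $\rho$, with equality if
$\ell_i^\rho\geq0$.
\end{lemma}
\pf It suffices to treat $\ell_i$. The inequality is Lemma 1. Choose $w\in W$
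with $\alpha\circ w=-\theta_i$, and put $y=h_1+w(h_2+\dots+h_m)$. Then
$e(y)\in C_1\cdots C_m$ and $\alpha_i(y)=\ell_i$. For $w'\in W_i$,
\[ \alpha_i(w'y)\geq\alpha_i(w'h_1)-\sum_{k\geq2}\|h_k\|_i\geq\ell_i . \]
So $\phi_i(y)=\ell_i$, and Lemma 2 applies. \done

\noindent\textbf{Proof of Theorem 1}: I shall show that, for arbitrary
classes,
\begin{equation}
\delta_i=\max\{0,\ \max_\rho\ell_i^\rho\}.
\label{unnorm}
\end{equation}
By Lemma 3, it is enough to find $\rho$ with $\ell_i^\rho>0$ whenever
$\delta_i>0$. The case $m=1$ is trivial. Steps 1--4 treat $m=2$.

Both sides of (\ref{unnorm}) are continuous. So one may assume that no root is
an integer on $y_1$, $y_2$ or $y_1+y_2$, for any $y_k\in\hat Wh_k$. Suppose
$\delta_i>0$. Among these pairs choose one which minimizes
$\gamma_i(e(y_1+y_2))$; only finitely many values occur. Acting with $\hat W$,
arrange that $y:=y_1+y_2\in\A$, and put $\delta:=\alpha_i(y)\in(0,1)$.

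Let $R_\alpha$ be the set of roots having positive inner product with
$\alpha$. For a root $\eta$, let $u_1(\eta)$, $u_2(\eta)$ and $u(\eta)$ be the
fractional parts of $-\eta(y_1)$, $-\eta(y_2)$ and $-\eta(y)$. They lie in
$(0,1)$.

\medskip\noindent\emph{Step 1. For every $\eta\in R_\alpha$,}
\begin{equation}
u_1(\eta)+u_2(\eta)=u(\eta).
\label{nocarry}
\end{equation}
Otherwise $u_1+u_2>1$, where the argument $\eta$ is omitted. Write
$y_k=p_k-\frac12u_k\eta^\vee$. Then $\eta(p_k)$ is an integer, so $e(p_k)$
commutes with the $SU(2)$ subgroup of the root $\eta$. In this subgroup,
$e(-\frac12u_k\eta^\vee)$ has eigenvalues $e^{\pm\ii\pi u_k}$. The half-trace
of a product of conjugates of these two matrices takes every value between
$\cos\pi(u_1+u_2)$ and $\cos\pi(u_1-u_2)$. Consequently $e(y(s))\in C_1C_2$
for
\[
y(s)=p_1+p_2-\tfrac12s\,\eta^\vee,\qquad u_1+u_2\leq s\leq2-|u_1-u_2| .
\]
This segment starts at $y$, and $\alpha_i$ decreases strictly along it. If
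$u_1\geq u_2$, it ends at $y_1^*+y_2$, where $y_1^*=y_1-(1-u_1)\eta^\vee$ is
the reflection of $y_1$ in the mirror $\eta=\eta(p_1)-1$. The other case is
symmetric. Since $\delta_i>0$, Lemma 2 shows that the gap at the endpoint is
less than $\delta$. This contradicts the choice of the pair.

In particular $u_1(\alpha)+u_2(\alpha)=1-\delta$. Exchanging the factors if
necessary, assume
\[ t:=u_2(\alpha)<\tfrac12 . \]

\noindent\emph{Step 2. If $\eta\in R_\alpha$, $\eta\neq\alpha$ and
$q:=\eta(\alpha^\vee)\leq2$, then}
\begin{equation}
0<u_2(\eta)<qt .
\label{small}
\end{equation}
The root $\eta':=q\alpha-\eta$ also belongs to $R_\alpha$. The only mirror
separating $y$ from its reflection $y-\delta\alpha^\vee$ is the wall
$\alpha_i=0$. Hence $u(\eta)+q\delta<1$, and therefore
$u(\eta')=1-q\delta-u(\eta)$. By (\ref{nocarry}),
$u_2(\eta)+u_2(\eta')<1$. This sum is congruent modulo integers to
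$qt\in(0,1)$. So it equals $qt$, and (\ref{small}) follows.

\medskip\noindent\emph{Step 3. There is a coweight $\zeta$ such that}
\begin{equation}
-\alpha(y_2-\zeta)=\|y_2-\zeta\|_i=t .
\label{zeta}
\end{equation}
Leave aside for the moment a short $\alpha$ in type $B_l$. Let $R'$ be the
full root system if $\alpha$ is long, and the system of short roots if
$\alpha$ is short. By (ii), $R'$ is irreducible and has the same coweights as
the full system.

Every $\eta\neq\alpha$ in $R'\cap R_\alpha$ has $q=1$. By (\ref{small}), the
fractional part of $\eta(y_2)$ exceeds $1-t$. Let
$f:=\alpha-\lfloor\alpha(y_2)\rfloor$, so that $f(y_2)=1-t$. On the segment
from $y_2$ to its reflection $y_2-(1-t)\alpha^\vee$, each such $\eta$
decreases by $1-t$, and roots orthogonal to $\alpha$ are constant. So $f=0$ is
the only mirror of $R'$ which meets the segment. It is therefore a wall of the
$R'$-alcove containing $y_2$. Since $f(y_2)>\frac12$, eq.~(\ref{marks}) for
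this alcove forces the mark of $f$ to be $1$. By (iii), applied to $R'$, the
opposite vertex $\zeta$ satisfies (\ref{zeta}).

In the remaining case, choose coordinates in which the roots are
$\pm\epsilon_j$, $\pm\epsilon_j\pm\epsilon_k$, and $\alpha=\epsilon_1$. The
coweights are the integer points. For $j\geq2$, apply (\ref{small}) to
$\eta=\epsilon_1+\epsilon_j$, which has $q=2$. It shows that
$-\epsilon_j(y_2)$ is congruent to $u_2(\eta)-t\in(-t,t)$. So the integer
point nearest to $y_2$ satisfies (\ref{zeta}).

\medskip\noindent\emph{Step 4. Completion of the case $m=2$.}
Put $y_1'=y_1+\zeta$ and $y_2'=y_2-\zeta$. Since $e(\zeta)$ is central, this
is a rearrangement $\rho$. By (i), $\|y_2'\|_0\leq2t<1$. Hence
$h(e(y_2'))=(y_2')^+$, and $\theta_i$ has the value $t$ there.

Let $\eta\in R_\alpha$. The root $\alpha(\eta^\vee)\eta-\alpha$ has the same
length as $\alpha$. By (\ref{zeta}), its value
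$\alpha(\eta^\vee)\eta(y_2')+t$ on $y_2'$ is at most $t$. Thus
$0\leq-\eta(y_2')<1$, and so $-\eta(y_2')=u_2(\eta)<u(\eta)$. It follows that
$\eta$ takes no integer value on the segment from $y$ to $y_1'=y-y_2'$.

Every mirror separating $y$ from $y_1'$ therefore belongs to a root orthogonal
to $\alpha$, and its reflection preserves the function $\alpha_i$. The element
of $\hat W$ carrying $y_1'$ into $\A$ is a product of such reflections, since
a minimal gallery crosses only separating mirrors. Hence
$\gamma_i(e(y_1'))=\alpha_i(y_1')=\delta+t$, and $\ell_i^\rho=\delta>0$.

\medskip\noindent\emph{Step 5. Induction on $m$, for all $i$ together.}
Let $m\geq3$ and $\delta_i>0$. The set $\Delta:=h(C_2\cdots C_m)$ is compact
and connected. For $h\in\Delta$ one has $\delta_i(h_1,h)\geq\delta_i$. By the
case $m=2$, the relatively open sets
$\{h\in\Delta:\ell_i^\rho(h_1,h)>0\}$ cover $\Delta$. They are also closed,
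because Lemma 3 gives $\ell_i^\rho(h_1,h)\geq\delta_i$ on them. So one $\rho$
works for all $h\in\Delta$. After multiplying $C_1$ and $C_2$ by mutually
inverse central elements, there are two possibilities.

The first is that $\alpha_i(h)>\theta_i(h_1)$ on $\Delta$. Then
$\delta_i(h_2,\dots,h_m)>\theta_i(h_1)$. Apply the induction hypothesis to
$h_2,\dots,h_m$, and place $h_1$ last. This gives $\ell_i^\rho>0$.

The second is that $\alpha_i(h_1)>\theta_i(h)$ on $\Delta$. Then, by (i) and
(\ref{marks}),
\begin{equation}
\theta(h)\leq r_i\theta_i(h)<r_i\alpha_i(h_1)\leq1 .
\label{inside}
\end{equation}
So $\delta_0(h_2,\dots,h_m)>0$. By induction, the classes $C_2,\dots,C_m$ can
be rearranged among themselves so that $\sum_{k\geq2}\theta(h_k)<1$. Then
$h_2+\dots+h_m$ lies in $\A$, and hence in $\Delta$. This gives $\ell_i>0$,
and proves (\ref{unnorm}).

\medskip
It is shown in the appendix that, for normalized classes, every positive
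$\ell_i^\rho$ equals $\ell_i$. Part (a) follows. For part (b), take
$h_k=\varepsilon a_k$. These classes are normalized for small $\varepsilon>0$.
Uniformly in the $x_k$,
\[
e(\varepsilon x_1)\cdots e(\varepsilon x_m)
=e\big(\varepsilon(x_1+\dots+x_m)+O(\varepsilon^2)\big),
\]
and $h(e(z))=z^+$ for small $z$. Divide the formula of part (a) by
$\varepsilon$ and let $\varepsilon\to0$. \done

\section{Classification of the Non-Adiabatic Bundles}
Sums and products can be treated together. Let $X$ be the Cartesian product of
the $m$ orbits or of the $m$ classes, arranged as in Theorem 1. Let $\Phi(x)$
be the sum or the product of the components of $x\in X$. In the second case,
$\Phi$ is the evolution operator over one period of a sequence of $m$ pulses
with fixed spectra and arbitrary orientations. A \emph{cyclic bundle} on $X$
is a continuous, $G$-equivariant family of orthogonal projectors $P(x)$ on $V$
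commuting with $\Phi(x)$.

No gap condition is imposed in this definition. One might therefore hope to
continue a bundle through a level crossing. The next lemma shows that this
cannot be done when the crossing comes from a vanishing gap. It uses the
familiar fact that the image of the differential of a moment map is the
orthogonal complement of the stabilizer; see \cite{amm} for the group-valued
case.

\begin{lemma}
Let $P:X\to{\rm End}(V)$ be continuous and $G$-equivariant, with
$[P,\Phi]=0$. Then $P(x)$ commutes with the whole centralizer $K$ of
$\Phi(x)$.
\end{lemma}
\pf Let $\mathfrak{k}\subset\g$ be the space of generators of $K$. Consider
the product case. Take a smooth curve $x_s$ through $x=(U_1,\dots,U_m)$, and
write $P_s=P(x_s)$ and $\Phi(x_s)=(1+\ii sy+o(s))U$. Since $P_s$ commutes with
$\Phi(x_s)$,
\[ P_s-UP_sU^{-1}=\ii s\,[y,UP_sU^{-1}]+o(s). \]
Average this over conjugation by the closed group generated by $U$. The left
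side averages to zero, $P_0$ is invariant, and $y$ averages to its orthogonal
projection $\bar y$ onto $\mathfrak{k}$. Dividing by $s$ and letting $s\to0$
gives $[\bar y,P_0]=0$.

The vectors $y$ which occur span the spaces
${\rm Ad}(U_1\cdots U_{k-1})(1-{\rm Ad}\,U_k)\g$, $k=1,\dots,m$. If
$\xi\in\mathfrak{k}$ is orthogonal to every $\bar y$, it is orthogonal to
these spaces. It is then fixed by $U_1$, hence by $U_2$, and so on. Thus
$e(s\xi)$ fixes $x$, and equivariance gives $[\xi,P_0]=0$. So $P_0$ commutes
with all of $\mathfrak{k}$. The group $K$ is connected because $G$ is simply
connected.

For sums, write $\Phi(x_s)=z+sy+o(s)$ and average $[P_s,\Phi(x_s)]=0$ over the
closure of $e(\mathbb{R}z)$. The term $[P_s,z]$ drops out, and again
$[\bar y,P_0]=0$. The vectors $y$ now span the spaces $\ii[\g,x_k]$, and the
rest is unchanged. \done

Let $J$ be the set of those $i$ for which the $i$-th gap of $\Phi$ vanishes
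somewhere on $X$. Theorem 1 gives $J$ explicitly. Let $K_i$ be the $SU(2)$
subgroup, and $s_i\in W$ the reflection, belonging to the linear part of
$\alpha_i$. Let $G_J$ be the subgroup generated by $T$ and the $K_i$ with
$i\in J$.

Denote by $D(x)$ the set of $g\in G$ for which $g^{-1}\Phi(x)g$ lies in
$\tc_+$, respectively in $e(\A)$. The centralizer of this diagonal form is
generated by $T$ and the $K_i$ of the gaps that vanish at $x$. So $D(x)$ lies
in a single coset of $G_J$, and one obtains an equivariant map
\[ F:X\longrightarrow G/G_J,\qquad F(x):=D(x)\,G_J . \]
Let $F_0$ be the map obtained by diagonalizing the first component of $x$
instead of $\Phi(x)$. It is well defined, since by Theorem 1 every vanishing
gap of the first component has its index in $J$.

\begin{theorem}
{\rm(a)} $F$ is continuous and equivariantly homotopic to $F_0$. Hence every
$G_J$-invariant subspace $V'\subset V$ gives a cyclic bundle with fibres
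$F(x)V'$. It is isomorphic to the homogeneous bundle with fibre $V'$ on the
first factor, pulled back to $X$.

{\rm(b)} Let $P$ be any cyclic bundle. For $g\in D(x)$, the range of
$g^{-1}P(x)g$ is $T$-invariant, and its weight multiplicities $m_\mu$ are
independent of $x$ and $g$. They satisfy $m_{s_i\mu}=m_\mu$ for all $i\in J$.
The total Chern class of $P$, pulled back to $(G/T)^m$, is
\begin{equation}
c(P)=\prod_\mu\big(1+c_1(L_\mu)\big)^{m_\mu},
\label{chern}
\end{equation}
where all the $L_\mu$ are taken on the first factor.
\end{theorem}
\pf (a) One may assume that some gap is open, since otherwise $G/G_J$ is a
point. For $k\geq2$ and $0\leq s\leq1$, replace $x_k$ by $sx_k$, or
$ge(h_k)g^{-1}$ by $ge(sh_k)g^{-1}$. The latter is well defined: as in
(\ref{inside}), $\theta(h_k)<1$, so $e(h_k)$ and $h_k$ have the same
centralizer. By (\ref{add}) or Lemma 1, the gaps outside $J$ stay open. This
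defines equivariant maps $F_s$ joining $F_0$ to $F$. The map
$(s,x)\mapsto F_s(x)$ has a closed graph and a compact target, so it is
continuous.

(b) By Lemma 4, $Q(x):=g^{-1}P(x)g$ does not depend on $g\in D(x)$. It
commutes with $T$, and with $K_i$ wherever the $i$-th gap vanishes. It is
continuous, again because its graph is closed. So its rank $m_\mu$ on $V_\mu$
is constant. For $i\in J$, evaluation at a point where the $i$-th gap vanishes
gives $m_{s_i\mu}=m_\mu$.

Now consider a $T$-fixed point $(w_1,\dots,w_m)$ of $(G/T)^m$, with image
$x\in X$. Then $D(x)$ contains a representative of some $w\in W$, and the
fibre of $P$ contains the weight $w\mu$ with multiplicity $m_\mu$. The path
$F_s(x)$ lies in the finite set of $T$-fixed points of $G/G_J$, so it is
constant. Thus $w_1^{-1}w$ lies in the Weyl group of $G_J$, which is generated
by the $s_i$ with $i\in J$. It follows that $P$ and
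$\bigoplus_\mu L_\mu^{\oplus m_\mu}$ have the same weights at every fixed
point.

The cohomology of $(G/T)^m$ is free and lies in even degrees. By the
localization theorem \cite{ab}, its $T$-equivariant cohomology therefore
injects into that of the fixed points. The two bundles thus have the same
equivariant Chern classes, and hence the same ordinary ones. \done

If $P$ has rank one, exactly one $m_\mu$ is nonzero. This $\mu$ will be called
the \emph{weight} of the line bundle.

\section{The Borel-Weil-Bott Theorem at Finite Cranking Rate}
Let us return to the system of section 2. Define
\begin{equation}
\omega_i^-:=\frac{\alpha_i(a)}{\theta_i(n)},\qquad
\omega_i^+:=\frac{\theta_i(a)}{\alpha_i(n)},\qquad
\nu:=\frac{\omega\,\theta(n)}{\theta(a)},
\label{crit}
\end{equation}
with $\omega_i^+=\infty$ if $\alpha_i(n)=0$. On $\tc_+$ one has
$r_i\alpha_i\leq\theta\leq r_i\theta_i$. So every interval
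$[\omega_i^-,\omega_i^+]$ contains the rate at which $\nu=1$. For $SU(2)$ the
interval reduces to this point, and $\nu$ is the slowness parameter of
\cite{mb}.

\begin{theorem}
{\rm(a)} The minimum over $M$ of the $i$-th gap of $\tH$ is
\[
\max\{0,\ \alpha_i(a)-\omega\theta_i(n),\ \omega\alpha_i(n)-\theta_i(a)\}.
\]
Thus the set of gaps which close is
$J=\{i:\omega_i^-\leq\omega\leq\omega_i^+\}$.

{\rm(b)} A cyclic line bundle of weight $\Lambda$ exists if and only if
$k_i=0$ for all $i\in J$. It is then unique and smooth. It is isomorphic to
the BWB bundle $L_\Lambda$ if $\nu<1$, and is trivial if $\nu\geq1$. Every
cyclic bundle, of any rank, has the total Chern class {\rm(\ref{chern})} if
$\nu<1$, and total Chern class $1$ if $\nu\geq1$.

{\rm(c)} Let $a$ be regular. On a dense open subset of $M$, the eigenspaces of
$\mathcal{U}(\tau)$ are the spaces $gV_\mu$, where $g^{-1}\tH(x)g\in\tc_+$.
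The family labelled by $\mu$ extends continuously to $M$ if and only if, for
every $i\in J$, neither $\mu+\alpha_i$ nor $\mu-\alpha_i$ is a weight of $V$.

{\rm(d)} Let $a$ be regular. A continuous map $F:M\to M$ with
$[F(x),\tH(x)]=0$ exists if and only if $J$ is empty.
\end{theorem}

Parts (c) and (d) assume no covariance. The commutation relation in (d) is a
consequence of the condition imposed on the reduction map in
\cite[section 5]{m}.

\medskip
\pf Let $X$ be the product of $M$ and the orbit of $\omega n$. Every $G$-orbit
in $X$ meets $M\times\{\omega n\}$ in one $G_n$-orbit. So covariant families
on $M$ are the same as equivariant families on $X$. In Theorems 1 and 2, take
$M$ as the first factor if $\nu<1$, and the orbit of $\omega n$ otherwise.
Part (a) is then Theorem 1(b).

(b) The Chern classes and isomorphism types follow from Theorem 2 by
restriction to $M\times\{\omega n\}$. A cyclic line bundle of weight $\Lambda$
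requires $s_i\Lambda=\Lambda$, i.e., $k_i=0$, for $i\in J$. Conversely, this
condition makes the line $V_\Lambda$ invariant under $G_J$. Uniqueness follows
from $\dim V_\Lambda=1$. Every other weight of $V$ is obtained by subtracting
simple roots from $\Lambda-\alpha_i$, for some $i$ with $k_i>0$. So the
largest eigenvalue of $\tH(x)$ is simple for all $x$, and its eigenline is
smooth. Taking $k_i>0$ exactly for $i\notin J$ embeds $G/G_J$ in the
projective space of $V$. Hence the map $F$ of section 4 is smooth too.

(c) The map $\Phi$ is a submersion at $(a,y)$ if no nonzero element of $\tc$
commutes with $y$. This holds when all root components of $y$ are nonzero.
Such a $y$ exists in the orbit of $\omega n$, because the orbit is a connected
analytic manifold which spans $\g$. By analyticity, $\Phi$ is a submersion on
a dense open set. Hence the preimage of a dense open invariant subset of $\g$
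is dense and open in $X$, and also in $M\times\{\omega n\}$. Apply this to the
set of regular $z$ for which the numbers $e^{-\ii\tau\mu(z^+)}$ are distinct
for distinct weights of $V$. This gives the dense open set $M'$ of the
statement.

If the projector onto $gV_\mu$ extends continuously from $M'$, the extension
satisfies (\ref{cyc}). The associated $Q(x)$ is the projector onto $V_\mu$ on
$M'$, and hence everywhere. So $V_\mu$ is $K_i$-invariant for all $i\in J$.
The converse is Theorem 2(a). By the representation theory of $SU(2)$, the
space $V_\mu$ is $K_i$-invariant exactly when $\mu\pm\alpha_i$ are not
weights.

(d) If $J$ is empty, use the map of section 4, with $G/T=M$. Conversely, let
$F$ be given and let $x\in M'$. The continuous function
$g\mapsto g^{-1}F(gxg^{-1})g$ maps the connected group $G_n$ into the finite
set of points of $M$ commuting with $\tH(x)$. It is therefore constant. So $F$
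is covariant on $M'$, and by continuity on $M$. By Lemma 4, in the adjoint
representation, the centralizer of $\tH(x)$ is contained in that of $F(x)$,
which is a torus. Thus $\tH(x)$ is regular for all $x$. \done

Theorem 3 concerns topology. The BWB theorem also involves the holomorphic
structure, and the geometric phase involves the connection. Both survive up to
the first critical rate. Suppose that
\begin{equation}
\omega<\omega_i^-\quad\mbox{for every $i$ with }\alpha_i(a)>0 .
\label{slow}
\end{equation}
Then $G/G_J=M$, and the map $F:M\to M$ of section 4 is smooth and homotopic to
the identity.

\begin{theorem}
Assume {\rm(\ref{slow})}. If $a$ is regular, or if $G=SU(N)$ and $a$ is
arbitrary, then $F$ is a diffeomorphism.
\end{theorem}
\pf Let $a$ be regular. I adapt the count of complex solutions used for the
additive inverse eigenvalue problem of matrices \cite{fri,alex}. Let
$I_1,\dots,I_l$ be the basic homogeneous invariant polynomials on $\g$. They
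separate the orbits, the product of their degrees is $|W|$, and their only
common zero in $\tc_{\mathbb{C}}$ is the origin. For fixed $g\in G$, consider
the equations
\begin{equation}
I_k\big(y-\omega\,g^{-1}ng\big)=I_k(a),\qquad k=1,\dots,l,
\label{bez}
\end{equation}
for $y\in\tc_{\mathbb{C}}$. Their leading terms are the $I_k(y)$, so there are
no solutions at infinity. By B\'ezout's theorem there are exactly $|W|$
solutions, counted with multiplicity.

The real solutions correspond to the points $x\in M$ with $\tH(x)=gyg^{-1}$.
Such a solution lies in the open chamber labelled by $w\in W$ exactly when
$F(x)=gwT$. Since $F$ has degree one, it is onto. So each of the $|W|$ open
chambers contains a solution. Each must then contain exactly one, of
multiplicity one. In particular $F$ is bijective, and the Jacobian of
(\ref{bez}) is nonsingular at the dominant solution $y(g)$. By the implicit
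function theorem, $F^{-1}(gT)=g\,y(g)\,g^{-1}-\omega n$ is smooth.

Now let $G=SU(N)$. Write $x=\sum_kE_kP_k$, with distinct eigenvalues $E_k$ of
least spacing $d$. By (\ref{slow}), subtracting a scalar from $\omega n$ gives
a matrix $b$ of operator norm $\|b\|<d/2$. Let $Q_k$ be the spectral projector
of $x+b$ for the eigenvalues within $d/2$ of $E_k$. Then
$F(x)=\sum_kE_kQ_k$.

The following reflection argument is that of Davis and Kahan \cite{dk}. Put
$\Sigma=2Q_k-1$. For a unit vector $u$ in the range of $P_k$,
\[ \|(x-E_k)\Sigma u\|=\|[b,\Sigma]u\|<d , \]
so $P_k\Sigma u\neq0$. Thus $P_k\Sigma P_k$ is invertible on the range of
$P_k$. This remains true as $b$ is scaled to zero, so the operator is positive
there. Since $P_k$ and $Q_k$ have equal rank, it follows that
$\langle v|P_k|v\rangle>\frac12$ for all unit vectors $v$ in the range of
$Q_k$.

Let $Z$ be a tangent vector in the kernel of $dF$. Tangency means
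$P_kZP_k=0$, and differentiating $[x+b,Q_k]=0$ gives $[Z,Q_k]=0$. After a
change of sign, $Z$ has a unit eigenvector $v$ of eigenvalue $\|Z\|$ in the
range of some $Q_k$. For $u=P_kv/\|P_kv\|$,
\[
0=\langle u|Z|u\rangle\geq\|Z\|\,\big(2|\langle u|v\rangle|^2-1\big)
=\|Z\|\,\big(2\langle v|P_k|v\rangle-1\big).
\]
Hence $Z=0$. So $F$ is a covering of the compact, simply connected manifold
$M$, and is a diffeomorphism. \done

Under the hypotheses of Theorem 4, give $M$ the complex structure pulled back
by $F$. The exact projector at $x$ is the adiabatic projector at $F(x)$. So
$F$ identifies the cyclic line bundle of weight $\Lambda$, together with its
hermitian metric and AA connection, with $L_\Lambda$ and Berry's connection.
This gives the non-adiabatic form of the BWB theorem: \emph{the AA connection
makes the cyclic line bundle holomorphic, and the holomorphic sections of its
dual form the representation $V^*$.} The Fubini-Study metrics induced on $M$
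by the exact and the adiabatic states also correspond under $F$.

For regular $a$, the family of Theorem 3(c) labelled by $\mu$ is
$F^*L_\mu\otimes V_\mu$, so Bott's theorem gives its cohomology in all
degrees. In this case the bound (\ref{slow}) cannot be improved. At every
larger rate, including the threshold itself, $F$ either does not exist or is
homotopic to a constant.

\section{More on Topological Charges and the Groups $SU(N)$}
The topological charges of \cite{m} are the Chern numbers on the spheres
$K_iT/T\subset G/T$. For $L_\mu$ they are $-\mu(\alpha_i^\vee)$. By Theorems 2
and 3, the $i$-th charge of any cyclic line bundle of weight $\mu$ is
\[
-\mu(\alpha_i^\vee)\quad\mbox{if }\omega<\omega_i^-,\qquad\qquad
0\quad\mbox{if }\omega\geq\omega_i^- .
\]
So cranking never creates a new value of a charge, and $\omega_i^-$ is the
exact rate at which the $i$-th charge can no longer be carried.

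For $SU(N)$, let $a^1\geq\dots\geq a^N$ and $n^1\geq\dots\geq n^N$ be the
eigenvalues of $a$ and $n$. The $i$-th critical interval is
\begin{equation}
\frac{a^i-a^{i+1}}{n^1-n^N}\ \leq\ \omega\ \leq\
\frac{a^1-a^N}{n^i-n^{i+1}} .
\label{sun}
\end{equation}
The smallest of the $N-1$ spacings is at most their average, and all the
intervals contain the rate with $\nu=1$. Hence, for every regular $a$ and
every $n$, the reduction map fails to exist throughout the range
\[ \frac{1}{N-1}\leq\nu\leq N-1 . \]
More generally, for any simple group of rank at least two and regular $a$, one
has $\theta_i(a)>\alpha_i(a)$ and $\theta_i(n)\geq\alpha_i(n)$. So every
critical interval has positive length.

As an example, take $SU(3)$ with $n={\rm diag}(1,0,-1)$, $\alpha_1(a)=3$ and
$\alpha_2(a)=1$. The two intervals are $[\frac32,4]$ and $[\frac12,4]$. The
highest weight bundle of the triplet, $(k_1,k_2)=(1,0)$, keeps its adiabatic
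topology for $\omega<\frac32$. That of the octet, $(1,1)$, does so only for
$\omega<\frac12$. Both reappear as trivial bundles for $\omega>4$.

The model of \cite{fz} is
$\lambda|Z\rangle\langle Z|+(1-\lambda)\,{\rm diag}(-1,0,1)$, with
$[Z]\in\mathbb{C}P^2$. Up to scale and trace, it has
$a={\rm diag}(1,0,0)$, the same $n$, and $\omega=(1-\lambda)/\lambda$. For
$i=1$, eq.~(\ref{sun}) gives $\frac12\leq\lambda\leq\frac23$. This agrees with
the range of degeneracy found there.

\section{Conclusion}
The identification of the BS and BWB bundles holds for the exact cyclic states
of a cranked Hamiltonian up to explicit critical rates. These are followed by
a range of rates in which the bundle does not exist, and then, if that range
is bounded, by a trivial phase. No other behaviour occurs. The reason is that
a gap of a sum or product remains open over all orientations only when one
factor dominates the rest. For a semisimple group, the gaps and the map $F$
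split over the simple factors, and each factor has its own critical intervals.

I have not determined whether $F$ is a diffeomorphism on the singular orbits
of groups other than $SU(N)$. Theorems 1 and 2, and parts (a) and (b) of
Theorem 3, hold for all orbits and do not depend on this question.

\section*{Appendix: A note on the normalization}
It remains to show that, under (\ref{normal}), $\ell_i^\rho>0$ implies
$\ell_i^\rho=\ell_i$. Suppose that $\rho$ multiplies $C_k$ by the central
element $z_k$ and puts the $j$-th class first. With $h_k':=h(z_ke(h_k))$,
\[ \ell_i^\rho=\alpha_i(h_j')-\sum_{k\neq j}\theta_i(h_k')>0 . \]

First let $r_i=1$, so that $\theta_i=\theta=1-\alpha_0$. Define indices $p_k$
of mark $1$ by $e(-v_{p_k})=z_k$ for $k\neq j$, and
$e(-v_{p_j})=e(-v_i)z_j$. By (\ref{centre}),
\[
\ell_i^\rho=1-\sum_{k=1}^m\big(1-\alpha_{p_k}(h_k)\big),\qquad
\prod_ke(v_{p_k})=e(v_i).
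\]
Positivity gives $\alpha_{p_k}(h_k)+\alpha_{p_1}(h_1)>1$ for $k\geq2$. If
$p_k\neq0$ for such a $k$, then (\ref{marks}) and (\ref{normal}) give instead
\[
\alpha_{p_k}(h_k)\leq1-\alpha_0(h_k)\leq1-\kappa(h_1)\leq1-\alpha_{p_1}(h_1).
\]
So $p_k=0$ for $k\geq2$. Hence $p_1=i$ and $\ell_i^\rho=\ell_i$.

Now let $r_i\geq2$. For $k\neq j$, fact (i) and (\ref{marks}) give
\[
\kappa(h_k)\geq\alpha_0(h_k')\geq1-r_i\theta_i(h_k')>1-r_i\alpha_i(h_j')
\geq\kappa(h_j')=\kappa(h_j).
\]
By (\ref{normal}), $j=1$. For $k\geq2$ and any $p\geq1$ of mark $1$, fact (i)
also gives
\[
\theta(h_k')+\alpha_p(h_k')\leq2\theta_i(h_k')<2\alpha_i(h_1')\leq1 ,
\]
that is, $\alpha_p(h_k')<\alpha_0(h_k')$. By (\ref{centre}), $z_k$ is the
unique central element which maximizes $\gamma_0(ze(h_k))$. By (\ref{normal}),
the maximum is attained at $z=1$. So $z_k=1$ for $k\geq2$. Then $z_1=1$ as
well, and $\ell_i^\rho=\ell_i$. \done

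\end{document}
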